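# OPTIMAL NONMANIPULABLE TESTS

Claude

*Autonomous unpublished manuscript*

Olszewski and Sandroni constructed a test that passes the data-generating process and rejects a randomizing expert on all paths outside a first-category set. We determine the best possible result of this kind in every statistical model with a Polish parameter space. An explicit Borel test holds the expert, at generic parameters, to a passing probability that no test can lower. This probability is zero exactly when generic pairs of processes in the model are mutually singular. As consequences, we obtain the value of the testing game for every analytic class of processes and the optimal Hausdorff size of revelation sets.

We also ask whether "first category" can be replaced by a quantitative notion, σ-porosity at a prescribed rate. Against an expert who does not randomize, every unbounded rate is attainable. Under the continuum hypothesis, the same holds against an expert who randomizes. With a Borel test, however, no rate at all is attainable against such an expert.

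**1. Introduction.** An expert who knows how his forecasts will be evaluated may be able to pass without knowing anything about the data. Foster and Vohra (1998) proved this for calibration. Sandroni (2003), Olszewski and Sandroni (2008) and Shmaya (2008) extended it to large classes of tests. These include all Borel tests that pass the truth and use only the forecasts made along the realized path.

Tests that use the expert's entire theory can do better. Dekel and Feinberg (2006) obtained a nonmanipulable test from the continuum hypothesis. Olszewski and Sandroni (2009a) gave an explicit one, the global category test. It passes the true process almost surely and, however the expert randomizes, rejects him almost surely on every path outside a first-category set.

That guarantee leaves the expert much room. If he announces fair coin tosses, the global category test rejects him only on a set of Hausdorff dimension zero. He passes almost surely when the data come from a coin with any bias in $(0,1)$. We therefore ask how strong a guarantee is possible.

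Our first result answers this question for an arbitrary family $(\mu_\theta)$ of processes, indexed in a Borel way by a Polish space. We find a theory $Q^*$ and a Borel test such that, for generic $\theta$, the expert's chance of passing is at most the mass of the part of $\mu_\theta$ that is absolutely continuous with respect to $Q^*$. He can secure this much against any test by announcing $Q^*$. The theorem of Olszewski and Sandroni is the case in which the $\mu_\theta$ are the point masses.

The strongest statement one could hope for is that randomization never matters: whenever the acceptance sets of single theories can be made small in some sense, so can the sets on which random theories pass. We prove this under the continuum hypothesis, and under a weaker assumption. Our second main result shows that it is false for Borel tests. It fails already for the natural quantitative form of first category. Thus, although the continuum hypothesis is unnecessary for nonmanipulability, it yields guarantees that no Borel test can match.

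The closest earlier positive results concern particular classes of processes. Sandroni and Shmaya (2013) obtain rejection under generic exchangeable processes by applying a category test to the limiting frequency. Al-Najjar et al. (2010) treat processes with learnable representations. Pomatto (2021) characterizes testability when the expert's announcements are restricted to a given class. Here the expert may announce anything, and every true theory must pass. Pomatto, Al-Najjar and Sandroni (2014) consider general ideals of small sets, but their impossibility result rests on finitely additive opinions. On the negative side, Olszewski and Sandroni (2009b) show that rejection can be postponed for any given finite time. Our negative result concerns the verdict on infinite paths.

Section 2 gives the definitions. Section 3 presents the optimal test and its consequences. Section 4 treats porosity and general notions of smallness. The proofs are in the Appendix.

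**2. Basic concepts.** Let $\Omega=\{0,1\}^{\mathbb N}$ be the space of paths, with the product topology. For a finite history $\sigma$, let $|\sigma|$ be its length and $C(\sigma)$ the cylinder of paths extending it. The first $n$ outcomes of $s$ are denoted by $s|n$. A *theory* is an element of $\Delta(\Omega)$, the space of Borel probability measures with the weak\* topology. The fair-coin theory is denoted by $\lambda$.

The tester, Alice, first commits to a test. The expert, Bob, then announces a theory, and the path is revealed.

DEFINITION 1. A *test* is a function $T:\Omega\times\Delta(\Omega)\to\{0,1\}$ that is Borel in each variable separately. It is a *Borel test* if it is jointly Borel. The *acceptance set* of $P$ is $A_P=\{s:T(s,P)=1\}$. The test has *level* $\alpha$ if $P(A_P)\ge1-\alpha$ for every $P$.

Bob may draw his theory from a *random generator* $\zeta$, that is, a Borel probability measure on $\Delta(\Omega)$. Put
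$$u_\zeta(s)=\zeta\{P:T(s,P)=1\},\qquad M_\zeta=\{s:u_\zeta(s)>0\}.$$
We call $M_\zeta$ the *passing set*. Its complement, on which Bob fails almost surely, is the *revelation set*. The *average theory* of $\zeta$ is $\bar\zeta(B)=\int P(B)\,d\zeta(P)$.

DEFINITION 2. A *model* is a nonempty Polish space $\Theta$ together with a Borel map $\theta\mapsto\mu_\theta\in\Delta(\Omega)$. A property holds for *generic* $\theta$ if it holds outside a first-category subset of $\Theta$.

A model describes the processes under which Alice wants her test to be powerful. It does not restrict Bob's announcements or relax the level requirement.

For $\mu,Q\in\Delta(\Omega)$, let $a(\mu,Q)$ be the mass of the absolutely continuous part of $\mu$ with respect to $Q$. By the Lebesgue decomposition,
$$a(\mu,Q)=\min\{\mu(B):B\text{ Borel},\ Q(B)=1\}.\tag{2.1}$$
In particular, $a(\mu,Q)=0$ if and only if $\mu\perp Q$.

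**3. An optimal test.** Let $g=(g_1,g_2,\ldots)$ be a sequence of Borel statistics $g_i:\Omega\to\{0,1,2,\ldots\}$. Combine their one-sided $p$-values with Bonferroni weights:
$$\varphi(s,P)=\inf_{i\ge1}\,2^i\,P\{s':g_i(s')\ge g_i(s)\}.$$
The *tail test* $T_g$ accepts $P$ on $s$ if and only if $\varphi(s,P)>0$. Call a set *$g$-bounded* if it has the form $\{s:g_i(s)\le m_i\text{ for all }i\}$ for some nonnegative integers $m_i$.

PROPOSITION 1. *Every tail test is a Borel test of level $0$. Each of its acceptance sets is a countable union of $g$-bounded sets, and $M_\zeta\subseteq A_{\bar\zeta}$ for every $\zeta$.*

So, against a tail test, Bob does at least as well on every path by announcing his average theory as by randomizing. The global category test is essentially the tail test in which $g_i$ is the time of first departure from the $i$th path of a dense sequence. Our first theorem shows that a suitable choice of statistics is optimal in any model.

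THEOREM 1. *For every model there are a theory $Q^*$ and a tail test $T^*$ with the following properties.*

(i) *Under $T^*$, for every random generator $\zeta$,*
$$\mu_\theta(M_\zeta)\le a(\mu_\theta,Q^*)\quad\text{for generic }\theta.$$

(ii) *Under every test of level $0$, we have $\mu_\theta(A_{Q^*})\ge a(\mu_\theta,Q^*)$ for every $\theta$.*

(iii) *We have $a(\mu_\theta,Q^*)=0$ for generic $\theta$ if and only if $\mu_\theta\perp\mu_{\theta'}$ for generic $(\theta,\theta')\in\Theta^2$.*

*Given countably many models, each with its own $Q^*$, a single tail test satisfies* (i) *in all of them.*

Hence Alice can reject every random generator almost surely under generic processes of a model if and only if generic pairs of these processes are singular.

The idea of the proof is as follows. After a maximal part dominated by one measure is removed, each remaining process is carried by a set to which generic processes give probability zero. Take a dense sequence of parameters and approximate their carriers by compact sets. A generic process near one of these parameters produces paths that stay close to the corresponding compact set for a very long time, and then leave it. Alice uses these exit times as her statistics.

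3.1. *Examples.* If $\theta\mapsto\mu_\theta$ is continuous, the singular pairs form a $G_\delta$ set [see (A.1)]. The condition in (iii) then says only that they are dense.

The condition holds for the point masses on any nonempty perfect set $F\subseteq\Omega$. For $F=\Omega$, this gives the theorem of Olszewski and Sandroni (2009a). It also holds for the i.i.d. processes, for the exchangeable processes and for $\Delta(\Omega)$ itself.

For a different kind of example, let $\Theta=\{-1,1\}^{\mathbb N}$ and let the outcomes be independent, with probability $1/2+\theta_n/(4\sqrt n)$ of a $1$ in period $n$. By Kakutani's (1948) theorem, $\mu_\theta\perp\mu_{\theta'}$ whenever $\sum_{n:\theta_n\ne\theta_n'}1/n=\infty$. This holds for generic pairs. One test handles this model together with any countable collection of the preceding ones.

For comparison, under the global category test the rejection set of $\lambda$ is covered, for each $k$, by cylinders of lengths $k+1,k+2,\ldots$. Since $\sum_i\rho^{k+i}\to0$ for every $\rho\in(0,1)$, this set has dimension zero and is null for every nondegenerate i.i.d. process.

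3.2. *The value of the testing game and the size of revelation sets.* Theorem 1 has consequences in which category does not appear. Suppose Bob knows only that the true process lies in a class $\Gamma$, and evaluates a generator by its worst-case passing probability. Recall that a set is *analytic* if it is a continuous image of a Polish space. All Borel sets are analytic.

COROLLARY 1. *For every nonempty analytic $\Gamma\subseteq\Delta(\Omega)$,*
$$\min_T\ \sup_\zeta\ \inf_{\mu\in\Gamma}\int u_\zeta\,d\mu\;=\;\max_{Q\in\Delta(\Omega)}\ \inf_{\mu\in\Gamma}a(\mu,Q),$$
*where $T$ ranges over Borel tests of level $0$. A tail test attains the minimum.*

Next, give $\Omega$ the usual metric, in which cylinders of length $n$ have diameter $2^{-n}$. Let $h:(0,1]\to(0,\infty)$ be nondecreasing with $h(0+)=0$, and let $\mathcal H^h$ be the associated Hausdorff measure.

COROLLARY 2. *If $2^nh(2^{-n})\to\infty$, there is a tail test whose revelation sets all have first-category complements and infinite $\mathcal H^h$-measure in every cylinder. Otherwise, every test of level $0$ has a revelation set of $\mathcal H^h$-measure zero.*

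Taking $h(t)=t\log(e/t)$, we obtain revelation sets of Hausdorff dimension one after every history.

3.3. *Scope of the result.* As in Olszewski and Sandroni (2009a), the exceptional set in Theorem 1(i) depends on $\zeta$. No claim is made about its probability under a prior on $\Theta$. None could be, because the average of the model under any prior passes almost surely for almost every $\theta$.

Tail tests use the whole path. By Lemma A.1, for any $\varepsilon>0$ a tail test can be replaced by a Borel test of level $\varepsilon$ whose rejection sets are larger and open. The new test rejects in finite time and retains the upper bounds above.

**4. Smaller passing sets.** We now ask whether first-category sets can be replaced by other families of small sets.

4.1. *Porosity.* A set is nowhere dense if every history can be continued so as to leave it. Porosity bounds the length of the continuation; see Zajíček (1987) for a survey. A *rate* is any function $f:\{0,1,\ldots\}\to\{1,2,\ldots\}$.

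DEFINITION 3. A set $E\subseteq\Omega$ is *$f$-porous* if, for every $s\in E$, there are infinitely many $n$ such that $s|n$ has an extension $\tau$ of length $n+f(n)$ with $C(\tau)\cap E=\varnothing$. A countable union of such sets is *$\sigma$-$f$-porous*.

A set is of first category if and only if it is $\sigma$-$f$-porous for some $f$. Indeed, $f$-porous sets are nowhere dense. Conversely, there are finitely many histories of each length, so each nowhere dense set is porous at some rate. Countably many rates are eventually dominated by a single one.

The theorem of Olszewski and Sandroni thus says that every $M_\zeta$ is $\sigma$-$f$-porous for a rate $f$ that depends on $\zeta$. A quantitative version would fix $f$ in advance. If Bob does not randomize, this is easy.

PROPOSITION 2. *If $f$ is unbounded, there is a Borel test of level $0$ whose acceptance sets are all $\sigma$-$f$-porous. If $f$ is bounded, no test of level $0$ has this property.*

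If Bob randomizes, a Borel test cannot fix the rate, however fast it is allowed to grow.

THEOREM 2. *Let $T$ be a Borel test of level $\alpha$, let $f$ be any rate and let $\delta>0$. There are a random generator $\zeta$ and a closed set $F\subseteq\Omega$ that is not $\sigma$-$f$-porous such that*
$$u_\zeta(s)\ge1-\alpha-\delta\quad\text{for every }s\in F.$$

The theorem places no restriction on how the test uses forecasts off the realized path or in the distant future. Such dependence is what blocks the usual minimax argument. We recover that argument by finding a compact menu of theories on which the test behaves continuously. A theory on the menu must make prescribed forecasts in a few windows of time, but Bob may choose these windows from long lists. If nature departs only rarely from the prescribed forecasts, he can place the windows where a departure is unlikely. Yet rare departures suffice for nature to escape any given $\sigma$-$f$-porous set.

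4.2. *Arbitrary notions of smallness.* A *$\sigma$-ideal* is a nonempty family of sets closed under subsets and countable unions. Consider the following assumption, which follows from the continuum hypothesis and also from Martin's axiom:

(H) $\mathbb N^{\mathbb N}$ is not a union of fewer than continuum many first-category sets.

THEOREM 3. *Assume* (H). *For every $\sigma$-ideal $\mathcal I$ on $\Omega$, the following are equivalent.*

(i) *Every theory assigns probability one to some Borel set in $\mathcal I$.*

(ii) *There is a test of level $0$ such that $M_\zeta\in\mathcal I$ for every $\zeta$.*

Let $f$ be unbounded. By Proposition 2 and Theorem 3, under (H) some test of level $0$ has only $\sigma$-$f$-porous passing sets. By Theorem 2, no such test is Borel.

All our results other than Theorem 3 are proved in ZFC. We do not know whether (H) can be removed from Theorem 3. Nor do we have a description of all the $\sigma$-ideals attainable by Borel tests.

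## APPENDIX: PROOFS

We use the following facts from Kechris (1995, Sections 8 and 17).

- A Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set.
- A Borel set that is not of first category contains the generic points of some nonempty open set.
- A Borel subset of $\Theta^2$ contains generic pairs if and only if, for generic $\theta$, its section at $\theta$ contains generic points (Kuratowski–Ulam).
- If $X$ is Polish and $B\subseteq X\times\Omega$ is Borel, then $(x,P)\mapsto P(B_x)$ is Borel.

Write $\mu\wedge\nu$ for the largest measure below $\mu$ and $\nu$. Borel sets can be approximated in measure by clopen sets, so
$$a_k(\mu,Q):=(\mu\wedge kQ)(\Omega)=\inf_{D\text{ clopen}}\,[\mu(D)+kQ(\Omega\setminus D)].\tag{A.1}$$
Thus $a_k$ is upper semicontinuous. Also $a_k\uparrow a$, so $a$ is Borel. Finally, $Q\ll Q'$ implies $a(\mu,Q)\le a(\mu,Q')$. Hence a mixture of countably many theories with positive weights gives at least as large a value of $a(\mu,\cdot)$ as each of them.

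PROOF OF PROPOSITION 1. The function $\varphi$ is Borel. For $t>0$, the set of $s$ with $P\{g_i\ge g_i(s)\}\le t$ has the form $\{g_i\ge m\}$ and has $P$-measure at most $t$. Therefore
$$P\{s:\varphi(s,P)<t\}\le\sum_i2^{-i}t=t,$$
and the test has level $0$.

For $k\ge1$, let $m_i$ be the largest $m$ with $P\{g_i\ge m\}\ge2^{-i}/k$. Then $\{s:\varphi(s,P)\ge1/k\}$ is the $g$-bounded set with bounds $m_i$. The union of these sets over $k$ is $A_P$.

The integral of an infimum is at most the infimum of the integrals, so $\int\varphi(s,P)\,d\zeta(P)\le\varphi(s,\bar\zeta)$. If $s\in M_\zeta$, the left side is positive, and so $s\in A_{\bar\zeta}$. $\square$

PROOF OF THEOREM 1. Part (ii) follows from (2.1) for any choice of $Q^*$. Step 1 below is an exhaustion argument in the manner of Halmos and Savage (1949). Steps 2 and 4 adapt the device, used in category tests, of surrounding a dense sequence by small neighborhoods.

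*Step 1. There is a theory $Q^*$ such that, for every $Q$,*
$$a(\mu_\theta,Q)\le a(\mu_\theta,Q^*)\quad\text{for generic }\theta.\tag{A.2}$$
Fix a countable base of nonempty open subsets of $\Theta$. For each basic set $V$ and rational $r$, choose, if possible, a theory $Q_{V,r}$ with $a(\mu_\theta,Q_{V,r})>r$ for generic $\theta\in V$. Let $Q^*$ be a mixture of all the chosen theories with positive weights.

If (A.2) fails for $Q$, there are $V$ and $r$ such that $a(\mu_\theta,Q)>r>a(\mu_\theta,Q^*)$ for generic $\theta\in V$. Then $Q_{V,r}$ was chosen, so $a(\mu_\theta,Q^*)>r$ for generic $\theta\in V$. This contradicts the Baire category theorem.

*Step 2. For every $Q$ there is a Borel set $S_Q$ with $Q(S_Q)=1$ and $\mu_\theta(S_Q)=a(\mu_\theta,Q)$ for generic $\theta$.*

Let $\Theta_0$ be a dense $G_\delta$ set on which $\mu_\theta$ and $a(\mu_\theta,Q)$ are continuous, and let $(\theta_i)$ be dense in $\Theta_0$. By (2.1) and approximation, for $i,k\ge1$ there is a clopen set $D_{i,k}$ with
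$$Q(D_{i,k})<2^{-i-k},\qquad \mu_{\theta_i}(D_{i,k})>1-a(\mu_{\theta_i},Q)-2^{-k}.$$
The second inequality persists on a neighborhood of $\theta_i$ in $\Theta_0$. Put $D_k=\bigcup_iD_{i,k}$. Then $Q(D_k)\le2^{-k}$, and generic $\theta$ satisfy
$$\mu_\theta(D_k)>1-a(\mu_\theta,Q)-2^{-k}\quad\text{for all }k.$$
Let $S_Q=\Omega\setminus\limsup_kD_k$. The Borel–Cantelli lemma gives $Q(S_Q)=1$. Fatou's lemma gives $\mu_\theta(S_Q)\le a(\mu_\theta,Q)$ for generic $\theta$. The reverse inequality is (2.1).

*Step 3. Put $S^*=S_{Q^*}$ and $\nu_\theta(B)=\mu_\theta(B\setminus S^*)$. Every finite measure $\nu$ is carried by a Borel set $S$ such that $\nu_\theta(S)=0$ for generic $\theta$.*

Let $Q$ be the normalization of $\nu+Q^*$, and let $S=S_Q$. This set carries $\nu$, and $Q^*(S\cap S^*)=1$. By (2.1), (A.2) and Step 2, for generic $\theta$,
$$\mu_\theta(S\cap S^*)\ge a(\mu_\theta,Q^*)\ge a(\mu_\theta,Q)=\mu_\theta(S).$$
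Hence $\nu_\theta(S)=0$.

*Step 4. Construction of the test and proof of* (i). There are countably many clopen sets. So there is a dense $G_\delta$ set $\Theta_1$ on which $\theta\mapsto\nu_\theta(D)$ is continuous for every clopen $D$. Now let $(\theta_i)$ be dense in $\Theta_1$. By Step 3, choose a Borel carrier $S_i$ of $\nu_{\theta_i}$ with $\nu_\theta(S_i)=0$ for generic $\theta$. Choose compact sets $L_{i,k}\subseteq S_i$ with $\nu_{\theta_i}(\Omega\setminus L_{i,k})<2^{-k}$, and define
$$g_{i,k}(s)=\begin{cases}0,&s\in L_{i,k},\\ \min\{n\ge0:C(s|n)\cap L_{i,k}=\varnothing\},&s\notin L_{i,k}.\end{cases}$$
Let $g$ be any sequence of statistics that includes all the $g_{i,k}$, and put $T^*=T_g$. For countably many models, include the statistics of all of them.

Let $E$ be $g$-bounded, with $g_{i,k}\le m_{i,k}$ on $E$. Let $V_{i,k}$ be the union of the cylinders of length $m_{i,k}$ that meet $L_{i,k}$. This set is clopen and contains $L_{i,k}$. The definition of $g_{i,k}$ gives
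$$E\cap V_{i,k}\subseteq L_{i,k}\subseteq S_i.$$
For each $k$, the set
$$\{\theta\in\Theta_1:\nu_\theta(\Omega\setminus V_{i,k})<2^{-k}\text{ for some }i\}$$
is open in $\Theta_1$ and contains every $\theta_i$. A generic $\theta$ therefore lies in all these sets and also satisfies $\nu_\theta(S_i)=0$ for all $i$. For such $\theta$ and any $k$, a suitable $i$ gives
$$\nu_\theta(E)\le\nu_\theta(S_i)+\nu_\theta(\Omega\setminus V_{i,k})<2^{-k}.$$
So $\nu_\theta(E)=0$ for generic $\theta$.

By Proposition 1, $M_\zeta$ is covered by countably many $g$-bounded sets. Hence, for generic $\theta$,
$$\mu_\theta(M_\zeta)\le\mu_\theta(S^*)+\nu_\theta(M_\zeta)=a(\mu_\theta,Q^*).$$

*Step 5. Proof of* (iii). Suppose $a(\mu_\theta,Q^*)=0$ for generic $\theta$. For every $\theta'$, (A.2) with $Q=\mu_{\theta'}$ gives $\mu_\theta\perp\mu_{\theta'}$ for generic $\theta$. By the Kuratowski–Ulam theorem, generic pairs are singular.

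Conversely, suppose that generic pairs are singular but $\{\theta:a(\mu_\theta,Q^*)>0\}$ is not of first category. Then, for some $k$, neither is $B=\{\theta:a_k(\mu_\theta,Q^*)>1/k\}$. After removing a first-category set from $B$, we may assume that for each $\theta\in B$ we have $\mu_\theta\perp\mu_{\theta'}$ for generic $\theta'$. We can then choose inductively $\theta_1,\theta_2,\ldots\in B$ whose measures are pairwise singular. The measures $\mu_{\theta_n}\wedge kQ^*$ are pairwise singular and lie below $kQ^*$, so their masses sum to at most $k$. But each mass exceeds $1/k$, a contradiction. $\square$

PROOF OF COROLLARY 1. Let $v=\sup_Q\inf_{\mu\in\Gamma}a(\mu,Q)$. A mixture of a maximizing sequence attains this supremum. By (2.1), announcing that mixture guarantees $v$ against every test of level $0$.

For the upper bound, write $\Gamma=\{\mu_\theta:\theta\in\Theta\}$ with $\Theta$ Polish and $\theta\mapsto\mu_\theta$ continuous. Fix $r>v$ and a countable base of $\Theta$. Let $O$ be the union of the basic sets $V$ for which some $Q$ satisfies $a(\mu_\theta,Q)>r$ for all $\theta\in V$. By mixing, a single theory $Q_0$ satisfies this inequality throughout $O$. Since $r>v$, the closed set $\Theta_r=\Theta\setminus O$ is nonempty.

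We claim that, for every $Q$, we have $a(\mu_\theta,Q)\le r$ for generic $\theta\in\Theta_r$. The exceptional set is the union over $k$ of the closed sets
$$\{\theta\in\Theta_r:a_k(\mu_\theta,Q)\ge r+1/k\}.$$
Suppose one of them contains a nonempty set $V\cap\Theta_r$ with $V$ basic. Then $a(\mu_\theta,(Q+Q_0)/2)>r$ throughout $V$. So $V\subseteq O$, a contradiction. This proves the claim.

Apply Theorem 1 simultaneously to the models $\Theta_r$ with $r=v+1/m$, $m\ge1$. Under the resulting test, for each $\zeta$ and each such $r$, generic $\theta\in\Theta_r$ satisfy $\int u_\zeta\,d\mu_\theta\le\mu_\theta(M_\zeta)\le r$. $\square$

PROOF OF COROLLARY 2. The measure $\mathcal H^h$ can be computed using covers by cylinders. Suppose $2^nh(2^{-n})\to\infty$. Choose $n_1<n_2<\cdots$ with $2^nh(2^{-n})\ge4^j$ for all $n\ge n_j$. For $\theta\in\{0,1\}^{\mathbb N}$, let $\mu_\theta$ produce $\theta_j$ in period $n_j$ and independent fair coin tosses in all other periods. Distinct parameters give singular measures. Apply Theorem 1 to this model together with the model of point masses. The latter makes every $M_\zeta$ a first-category set.

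Fix $\zeta$ and a cylinder $C$. The set $\{\theta:\mu_\theta(C)>0\}$ is nonempty and open, so $\mu_\theta(C\setminus M_\zeta)>0$ for some $\theta$. If $n_j\le|\sigma|<n_{j+1}$, then
$$\mu_\theta(C(\sigma))\le2^{j-|\sigma|}\le2^{-j}h(2^{-|\sigma|}).$$
Every cover of $C\setminus M_\zeta$ by cylinders of length at least $n_j$ therefore has $h$-sum at least $2^j\mu_\theta(C\setminus M_\zeta)$. Thus $\mathcal H^h(C\setminus M_\zeta)=\infty$.

Otherwise, there is a constant $c$ with $h(2^{-n})\le c2^{-n}$ for infinitely many $n$. Subdividing cylinders to such lengths shows that $\mathcal H^h\le c\lambda$ on Borel sets. The revelation set of the generator concentrated at $\lambda$ is $\lambda$-null, and hence $\mathcal H^h$-null. $\square$

PROOF OF PROPOSITION 2. Suppose $f$ is unbounded, and choose $n_1<n_2<\cdots$ with $f(n_k)\ge k$. For each history of length $n_k$, take its $P$-least likely extension of length $n_k+f(n_k)$, breaking ties lexicographically. Let $D_k(P)$ be the union of the corresponding cylinders. Then $P(D_k(P))\le2^{-k}$. Accept $P$ on $s$ if $s$ lies in only finitely many $D_k(P)$. This is a Borel test of level $0$. Its acceptance set is the union over $m$ of the $f$-porous sets $\Omega\setminus\bigcup_{k\ge m}D_k(P)$.

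Suppose $f\le c$ and $E$ is $f$-porous, with closure $\bar E$. Every $s\in E$ satisfies $\lambda(\bar E\mid C(s|n))\le1-2^{-c}$ infinitely often. By Lévy's zero–one law, $E$ is $\lambda$-null. So $A_\lambda$ cannot be $\sigma$-$f$-porous. $\square$

For Theorem 2 we need a parametrized form of outer regularity. Call $U\subseteq\Delta(\Omega)\times\Omega$ *simple* if $U=\bigcup_\sigma D_\sigma\times C(\sigma)$, where $\sigma$ ranges over finite histories and each $D_\sigma$ is Borel. Simple sets are closed under countable unions and finite intersections, and their sections $U_P$ are open.

LEMMA A.1. *For every Borel $B\subseteq\Delta(\Omega)\times\Omega$ and $\varepsilon>0$, there is a simple $U\supseteq B$ with $P(U_P\setminus B_P)\le\varepsilon$ for all $P$.*

PROOF. Consider the sets $B$ such that, for every $\varepsilon>0$, there are simple sets $U\supseteq B$ and $V\supseteq B^c$ with $P(U_P\cap V_P)\le\varepsilon$ for all $P$. This class contains the rectangles $D\times C(\sigma)$ and is closed under complements. It suffices to show that it is closed under countable unions.

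Let $B=\bigcup_{n\ge1}B^n$, and choose $U^n,V^n$ for $B^n$ with error $\varepsilon2^{-n-1}$. Put $U=\bigcup_nU^n$. Let $n(P)$ be the least $n$ with $P(U_P\setminus\bigcup_{i\le n}U^i_P)\le\varepsilon/2$. This is a Borel function of $P$. Hence $V_P=\bigcap_{i\le n(P)}V^i_P$ defines a simple set $V\supseteq B^c$. Moreover,
$$P(U_P\cap V_P)\le\varepsilon/2+\sum_iP(U^i_P\cap V^i_P)\le\varepsilon.\qquad\square$$

THEOREM [Fan (1953)]. *Let $X$ be a compact convex subset of a Hausdorff topological vector space, and let $Y$ be a convex set. If $\Phi:X\times Y\to\mathbb R$ is affine in each variable and upper semicontinuous in the first, then $\max_x\inf_y\Phi=\inf_y\max_x\Phi$.*

PROOF OF THEOREM 2. Step 1 uses the standard description of residual sets by blocks of coordinates [cf. Talagrand (1980)]. Step 3 is a minimax argument of the kind used by Sandroni (2003) and Olszewski and Sandroni (2008, 2009a).

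Fix $0<\varepsilon<\delta/3$. Apply Lemma A.1 to the set of rejected pairs. We obtain a simple set $U=\bigcup_\sigma D_\sigma\times C(\sigma)$ such that, for all $P$,
$$\Omega\setminus U_P\subseteq A_P,\qquad P(U_P)\le\alpha+\varepsilon.\tag{A.3}$$

A *rule* $q$ assigns to every history $\sigma$ a probability $q(\sigma)$ that the next outcome is $1$. It induces a theory $P_q$. We call $|\sigma|$ the *date* of $\sigma$. Two rules *agree on* a set of dates if they agree at every history with a date in that set.

For $n\ge0$, choose a finite grid $\Lambda_n\subseteq[0,1]$ that comes within $\varepsilon2^{-n-1}$ of every point of $[0,1]$. The space $\Pi=\prod_\sigma\Lambda_{|\sigma|}$ of grid rules is compact and metrizable, and $p\mapsto P_p$ is continuous. Choose dense open sets $G_1,G_2,\ldots\subseteq\Pi$ such that each function $p\mapsto\mathbf 1\{P_p\in D_\sigma\}$ has a continuous restriction to $\bigcap_jG_j$.

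*Step 1. A compact menu.* Choose integers $N_j\ge2^{2j+1}/\varepsilon$ for $j\ge1$. We construct dates $0=b_0<b_1<\cdots$ and a rule $\gamma\in\Pi$. The intervals $[b_l,b_{l+1})$ are called *windows*. The first $N_1$ windows form *stage* $1$, the next $N_2$ form stage $2$, and so on. We require the following.

(a) If $p\in\Pi$ agrees with $\gamma$ on a window of stage $j$, then $p\in G_j$.

(b) If $n<b_l$, then $n+f(n)\le b_{l+1}$.

Suppose $b_l$ is given and the next window belongs to stage $j$. There are finitely many assignments $\pi_1,\ldots,\pi_r$ of grid forecasts to the histories with dates below $b_l$. Start with the empty assignment on dates from $b_l$ onward. For $i=1,\ldots,r$ in turn, extend it to a longer finite interval of dates so that every grid rule extending both it and $\pi_i$ lies in $G_j$. This is possible because $G_j$ is open and dense. Extend it once more so that the interval is nonempty and (b) holds. This defines $b_{l+1}$ and $\gamma$ on the new window.

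Let
$$Z=\{p\in\Pi:\text{for every }j,\ p\text{ agrees with }\gamma\text{ on some window of stage }j\}.$$
This set is nonempty and compact. By (a), $Z\subseteq\bigcap_jG_j$, so each set $\{p\in Z:P_p\in D_\sigma\}$ is open in $Z$. Therefore
$$K=\{(p,s)\in Z\times\Omega:s\notin U_{P_p}\}$$
is closed.

*Step 2. Approximation from the menu.* A rule $q$ *deviates* in a window $W$ along $s$ if $q(s|n)\ne\gamma(s|n)$ for some $n\in W$. Call $q$ *sparse* if, $P_q$-almost surely, it deviates in at most $2^{j+1}$ windows of stage $j$, for every $j$. Let $\mathcal C$ be the convex hull of the theories induced by sparse rules.

We claim that for every $\mu\in\mathcal C$ there is $p\in Z$ with
$$\sup_B|\mu(B)-P_p(B)|\le2\varepsilon.\tag{A.4}$$
Write $\mu=\sum_iw_iP_{q_i}$, a finite convex combination with each $q_i$ sparse. Averaging over the windows of stage $j$, we find one, $W^j$, such that
$$\sum_iw_iP_{q_i}\{q_i\text{ deviates in }W^j\}\le2^{j+1}/N_j\le\varepsilon2^{-j}.$$
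Put $J=\bigcup_jW^j$. Let $q_i'$ equal $\gamma$ at dates in $J$ and $q_i$ at all other dates. Generate paths from $q_i$ and $q_i'$ using the same independent uniform random variables. The two paths coincide unless $q_i$ deviates in some $W^j$ along its own path. So $\mu'=\sum_iw_iP_{q_i'}$ differs from $\mu$ by at most $\varepsilon$ on every event.

For $|\sigma|\in J$ we have $\mu'(C(\sigma1))=\gamma(\sigma)\mu'(C(\sigma))$, because each $P_{q_i'}$ satisfies this linear identity. Hence $\mu'=P_{q'}$ for a rule $q'$ that agrees with $\gamma$ on $J$. Round the other forecasts of $q'$ to the grids. This gives $p\in Z$. By the same coupling, $P_p$ differs from $\mu'$ by at most $\sum_{n\ge0}\varepsilon2^{-n-1}=\varepsilon$ on every event. This proves (A.4).

*Step 3. The random generator.* For $\xi\in\Delta(Z)$ and $\mu\in\mathcal C$, put $\Phi(\xi,\mu)=(\xi\times\mu)(K)$. Since $K$ is closed, $\Phi$ is upper semicontinuous in $\xi$. By (A.3) and (A.4), $\max_\xi\Phi(\xi,\mu)\ge1-\alpha-3\varepsilon$ for every $\mu\in\mathcal C$. Fan's theorem gives a single $\xi$ with $\Phi(\xi,\mu)\ge1-\alpha-3\varepsilon$ for all $\mu\in\mathcal C$.

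Let $\zeta$ be the image of $\xi$ under $p\mapsto P_p$, and put $w(s)=\xi\{p:(p,s)\in K\}$. Then $w$ is upper semicontinuous, and $u_\zeta\ge w$ by (A.3). Define the closed set
$$F=\{s:w(s)\ge1-\alpha-\delta\}.$$
For every $\mu\in\mathcal C$ we have $\int w\,d\mu\ge1-\alpha-3\varepsilon>1-\alpha-\delta$. Hence
$$P_q(F)>0\quad\text{for every sparse rule }q.\tag{A.5}$$

*Step 4. The set $F$ is not $\sigma$-$f$-porous.* Suppose $F=\bigcup_{m\ge1}E_m$, with each $E_m$ being $f$-porous. We construct a sparse rule that avoids $F$.

Call the label $m$ *available* at $\sigma$ if the following three conditions hold:

- the date $|\sigma|$ belongs to a stage $j\ge m$;
- $C(\sigma)$ meets $E_m$;
- $\sigma$ has an extension $\tau$ of length $|\sigma|+f(|\sigma|)$ with $C(\tau)\cap E_m=\varnothing$.

Nature holds at most one *target* $(m,\tau)$ at a time, and starts with none. At the history $\sigma$ she proceeds as follows.

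1. If she holds $(m,\tau)$ and $\sigma=\tau$, the target is *completed* and she discards it.
2. If some label is available, let $m$ be the least one. If she holds no target, or holds one with a larger label, she *adopts* $(m,\tau)$ in its place. Here $\tau$ is the lexicographically first extension witnessing availability.
3. If she now holds a target, she produces its next outcome with certainty. Otherwise she produces $1$ with probability $\gamma(\sigma)$.

Her target is determined by the history. So the procedure defines a rule $q$, where we put $q=\gamma$ at histories that it cannot produce. Almost every path under $P_q$ follows the procedure. Fix such a path $s$.

Once a target with label $m$ is completed, $m$ is never available again. So between two adoptions of $m$ there is an adoption of a smaller label. If $c_m$ is the number of adoptions of $m$, then $c_m\le1+\sum_{i<m}c_i$. By induction, $\sum_{m\le j}c_m\le2^j-1$. Every target held during stage $j$ has a label at most $j$. By (b), each target is held during at most two windows. Deviations occur only while a target is held, so $q$ is sparse.

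Suppose $s\in E_m$. Then $m$ is available at $s|n$ for infinitely many $n$. From some date on, no target with a smaller label is held or adopted. At any later date at which $m$ is available, instruction 2 leaves nature holding a target $(m,\tau)$. This target is never replaced, so it is completed. Thus $s\in C(\tau)$, although $C(\tau)\cap E_m=\varnothing$. This is a contradiction.

Hence $P_q(F)=0$, contrary to (A.5). $\square$

PROOF OF THEOREM 3. If (ii) holds, take $\zeta$ concentrated at $P$. Then $A_P=M_\zeta\in\mathcal I$, which gives (i).

For the converse, we use a known consequence of (H) [see Bartoszyński and Shelah (1992)]: for any theory $P$, fewer than continuum many compact $P$-null sets are contained in a single Borel $P$-null set. Here is the argument. List the clopen sets of $P$-measure below $2^{-k}$ as $O_{k,1},O_{k,2},\ldots$. For each compact null set $L$, the set
$$\{x\in\mathbb N^{\mathbb N}:L\subseteq O_{k,x_k}\text{ for infinitely many }k\}$$
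is a dense $G_\delta$. By (H), some $x$ belongs to all these sets. Then $\limsup_kO_{k,x_k}$ is the required null set.

Assume (i), and enumerate the theories as $(P_\beta)_{\beta<\mathfrak c}$, where $\mathfrak c$ is the cardinality of the continuum. We recursively choose pairwise disjoint compact members of $\mathcal I$, called *cells*, adding countably many at each step.

At step $\beta$, fewer than $\mathfrak c$ cells have been chosen. Take a Borel set $B\in\mathcal I$ with $P_\beta(B)=1$. Remove from $B$ the countably many earlier cells of positive $P_\beta$-measure. Remove also a Borel $P_\beta$-null set containing all the other earlier cells. By inner regularity, the remaining Borel set contains countably many disjoint compact sets that exhaust its measure. These are the new cells.

Every theory is now carried by countably many cells. Applying this to point masses shows that the cells partition $\Omega$. Let $L(s)$ be the cell containing $s$, and define
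$$T(s,P)=1\quad\text{if and only if}\quad P(L(s))>0.$$
For fixed $s$, this is a Borel function of $P$. For fixed $P$, the set $A_P$ is a countable union of cells. It is therefore Borel and belongs to $\mathcal I$, and $P(A_P)=1$. Finally, $u_\zeta(s)>0$ if and only if $\bar\zeta(L(s))>0$. Hence $M_\zeta=A_{\bar\zeta}\in\mathcal I$. $\square$
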